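# Cumulative position and frequency shifts induced by beats of massive modes in the gravitational wave background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massive gravitational modes have been predicted to make light perform a random walk at first order in their amplitude. The cumulative effect is absent at that order, but beats between pairs of modes produce it at second order. We compute it at every group velocity for the scalar of $f(R)$ gravity, for gravivectors, for Kaluza–Klein gravitons and for the massive graviton of bigravity. In an isotropic background, all four give the same flicker-noise law at low frequency, with a variance proportional to the source distance. For spins 0 and 1 we obtain the spectra in closed form, together with upper bounds that do not depend on how the background was produced.

## I. Introduction

General relativity (GR) propagates only a massless graviton. Most of its extensions add massive scalar, vector or tensor modes. If these were ever excited, they now form a stochastic background that light from distant sources must cross. Their amplitude $\epsilon$ is tiny, but the distance $L$ is enormous. One therefore asks whether the deflection $\theta$ and the frequency shift $z$ accumulate along the ray. Such accumulation is called an $L$-effect.

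In GR there is none at first order [2, 3]. Bellucci, Capozziello, De Laurentis and Faraoni [1] argued that slow massive modes act as static scatterers and give

$$\theta_{\rm rms}\simeq\epsilon\sqrt{pL},\tag{1}$$

where $p$ is the wave number. Later linear calculations do not support this. The response to a massive mode has a finite limit for distant sources [4], because its *phase* velocity exceeds that of light. The noise caused by vacuum fluctuations of a massive field does not accumulate either [5].

At the next order, accumulation is known for nonrelativistic ultralight dark matter. Its interference fringes behave as gravitating quasiparticles [6] and lens background sources [7]. In simulations they give a Shapiro delay that grows roughly as a random walk [8]. The timing and astrometric spectra derived in [9] retain the terms at the ends of the ray, and slow vector modes are expected to resemble scalar ones [10]. These treatments use a Newtonian potential. That is inadequate for fast modes, and also for massive gravitons, which perturb the ray directly.

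Here we determine the $L$-effect of massive modes of spin 0, 1 and 2 at the lowest order at which it exists, with no expansion in the group velocity $v$. Consider an isotropic background with $r$ equally populated polarizations and energy density $\rho=\int\varrho(p)\,dp$. At low observing frequency, the variances per logarithmic frequency interval are

$$P_\theta=\frac{64\pi^3G^2L}{3r}\int(1+v^2)\,\frac{\varrho^2}{p^2}\,dp,\qquad P_z=\frac{64\pi^3G^2L}{3r}\int v^2\,\frac{\varrho^2}{p^2}\,dp .\tag{2}$$

The rms shifts thus scale as $\epsilon^2\sqrt L$. We also give the spectra at finite frequency for anisotropic backgrounds, Eq. (20), closed forms in the isotropic case, Eqs. (21)–(22), and bounds from both sides, Eqs. (23) and (26).

Our tool is the Raychaudhuri equation. Borgman and Ford [11] applied it to stress-tensor fluctuations of a massless field. Its reduction to a transverse Poisson equation, with a spin-independent pole, is familiar from shock waves and eikonal scattering [12]. Secular second-order effects of a single plane wave in GR were found by Harte [13]. To our knowledge, the relativistic spectra and the bounds below are new.

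Section II reduces the shifts to line integrals of one potential and finds the equation it obeys. Section III solves this equation in several theories and derives the spectra. Section IV treats $f(R)$ gravity and gives bounds and estimates, and Sec. V concludes.

## II. Shifts of a light ray in a background of massive modes

We set $c=1$, use the signature $(-+++)$, and measure the mass $m>0$ as an angular frequency. The metric is $g=\eta+h+h^{(2)}+O(\epsilon^3)$, and light follows its null geodesics. The unperturbed ray has tangent $\ell^\mu=(1,0,0,1)$. An index $\ell$ means contraction with $\ell^\mu$, a dot means $\partial_\ell=\ell\cdot\partial$, and $A,B=1,2$.

### II.1 The background and the observables

At first order the background consists of $r$ canonically normalized amplitudes,

$$\psi_a=\int\widetilde{dk}\,\big[\alpha_a(\mathbf k)e^{ik\cdot x}+{\rm c.c.}\big],\qquad \widetilde{dk}=\frac{d^3k}{(2\pi)^3\,2\omega},\tag{3}$$

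with $p=|\mathbf k|$, $\omega^2=p^2+m^2$ and $v=p/\omega$. For a vector or a tensor, each $\alpha_a$ multiplies one member of an orthonormal polarization basis. The $\alpha_a$ are Gaussian with zero mean, $\langle\alpha\alpha\rangle=0$, and

$$\langle\alpha_a(\mathbf k)\alpha_b^*(\mathbf k')\rangle=(2\pi)^3\,2\omega\,N(\mathbf k)\,\delta_{ab}\,\delta^3(\mathbf k-\mathbf k').$$

Hence $\rho=r\int\omega N\,d^3k/(2\pi)^3$. We take $N$ continuous with compact support, and call $\omega_{\min}\ge m$ the lowest frequency present.

The source and the observer fall freely and are on average at rest, a distance $L$ apart. The observer records the change $\theta_A$ of the arrival direction and the redshift $z$. At second order we keep the Fourier components of this record in a band

$$0<\Omega_0\le|\Omega|\le\Omega_1<\omega_{\min}.\tag{4}$$

This choice has three consequences.

1. First-order and sum-frequency terms lie outside the band. The variance therefore starts at order $\epsilon^4$, with no interference between first and third order.
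2. The mean energy density and the fluctuations slower than $\Omega_0$ drop out, because the second-order equations are linear with constant coefficients.
3. Only beats with wave vector $q=k-k'$ remain. For these, $q^2=-2(k\cdot k'+m^2)$ is positive and, by compactness, bounded away from zero.

By the third point, no propagator is singular in the band. The induced second-order fields, and the second-order motion of source and observer, are quadratic in $\alpha$ with continuous kernels.

### II.2 Reduction to line integrals

Every massive mode satisfies

$$\kappa\equiv-k\cdot\ell=\omega-k_3\ge\frac{m^2}{2\omega}>0 ,\tag{5}$$

so $\partial_\ell^{-1}$ is bounded on first-order quantities. For a first-order symmetric tensor $T$, define

$$w_\mu[T]=T_{\mu\ell}-\tfrac12\,\partial_\mu\partial_\ell^{-1}T_{\ell\ell},\qquad w\equiv w[h].$$

Substitute $x\to x+\xi$ with $\dot\xi=-w$. The new perturbation is $\hat h_{\mu\nu}=h_{\mu\nu}+\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$. Since $w\cdot\ell=h_{\ell\ell}/2$, it obeys $\hat h_{\mu\ell}=0$.

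In these coordinates, a ray with tangent $n^\mu=\ell^\mu+O(\epsilon)$ satisfies

$$\frac{dn_\mu}{d\lambda}=\tfrac12\,\partial_\mu g_{\alpha\beta}\,n^\alpha n^\beta=\partial_\mu V+O(\epsilon^3),\qquad V\equiv\tfrac12\hat h^{(2)}_{\ell\ell},\tag{6}$$

with $0\le\lambda\le L$.

At first order $n_\mu$ is constant. Its departure $\delta n_\mu$ from $\ell_\mu$ equals the relative displacement of the end points divided by $L$. The first-order shifts are therefore end-point terms, and their variance is bounded uniformly in $L$, in agreement with [4].

This also locates the problem with Eq. (1). The speed in the limits of the integrals $J_n$ of [1] comes from the phase of the mode. It is $\omega/p>1$, rather than the group velocity, and the integration range then excludes the resonant point.

At second order, integrate $dx^\mu/d\lambda=g^{\mu\nu}n_\nu$ using Eq. (6). The transverse separation of the end points is

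$$X_A=L\,n_A(L)-\int_0^L\lambda\,\partial_AV\,d\lambda-\int_0^L\big(\hat h_{A\mu}\,\delta n^\mu+\hat h^{(2)}_{A\ell}\big)\,d\lambda .$$

The frequency shift follows from $n_0(L)-n_0(0)$. Projecting on the frames of the source and the observer gives

$$\theta_A=\int_0^L\frac\lambda L\,\partial_AV\,d\lambda+\dots,\qquad z=\int_0^L\partial_tV\,d\lambda+\dots\tag{7}$$

Each omitted term is a local quantity at an end point, a path average of a local field, or a product of two first-order quantities of these kinds. Its variance in the band is bounded uniformly in $L$.

### II.3 The equation for the beat potential

Along the ray, a beat varies as $e^{i(\kappa'-\kappa)\lambda}$. Only resonant pairs, those with $\kappa=\kappa'$, can accumulate. For them, $q^2=|\mathbf k_\perp-\mathbf k'_\perp|^2$. We write $\cong$ for equality up to $\partial_\ell$ of a quadratic expression. This implies equality of the kernels on resonance.

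For the metric $\eta+\hat h$ one has $\Gamma^\alpha_{\ell\ell}=0$ and $\Gamma_{\alpha\ell\beta}=\frac12\partial_\ell\hat h_{\alpha\beta}$. Its Ricci tensor therefore satisfies

$$R_{\ell\ell}=-\partial_\ell^2\ln\sqrt{-g}-\sigma+O(\epsilon^3),\qquad \sigma\equiv\tfrac14\,\partial_\ell\hat h_{AB}\,\partial_\ell\hat h_{AB}.$$

Only transverse indices survive in $\sigma$ because $\hat h_{\mu\ell}=0$. The part of $R_{\ell\ell}$ linear in $\hat h^{(2)}$ is

$$-\Box V+\partial_\ell\big(\partial^\alpha\hat h^{(2)}_{\alpha\ell}-\tfrac12\partial_\ell\hat h^{(2)\alpha}{}_\alpha\big).$$

Adding the two parts gives $-\Box V\cong\hat R^{(2)}_{\ell\ell}+\sigma$.

We now return to an arbitrary gauge. Let $T$ be a symmetric tensor with constant zeroth-order part. Under $x\to x+\xi$, its second-order $\ell\ell$ component becomes

$$T^{(2)}_{\ell\ell}+2T^{(1)}_{\ell\mu}\dot\xi^\mu+\xi\cdot\partial T^{(1)}_{\ell\ell}+T^{(0)}_{\mu\nu}\dot\xi^\mu\dot\xi^\nu\;\cong\;T^{(2)}_{\ell\ell}-2\,w\cdot w[T^{(1)}]+T^{(0)}_{\mu\nu}w^\mu w^\nu,$$

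after one integration by parts. Applying this to the metric and to the Ricci tensor yields

$$V\cong\tfrac12\big(h^{(2)}_{\ell\ell}-w\cdot w\big),\qquad -\Box V\cong R^{(2)}_{\ell\ell}-2\,w\cdot w[R^{(1)}]+\sigma .\tag{8}$$

These relations hold in any metric theory and in any dimension. As a check, take $g=(1+\phi)\eta$, which cannot deflect light. The three terms on the right of the second relation are equivalent to $\frac12\dot\phi^2$, $-\dot\phi^2$ and $\frac12\dot\phi^2$, and they cancel.

## III. Beat potentials in alternative theories of gravity

In the band, write

$$V=\int\widetilde{dk}\,\widetilde{dk'}\sum_{a,b}\mathcal A_{ab}(k,k')\,\alpha_a(\mathbf k)\,\alpha^*_b(\mathbf k')\,e^{iq\cdot x}.$$

We show that, in each theory below, the resonant kernel is

$$\mathcal A_{ab}=16\pi G\kappa^2\left(\frac{\delta_{ab}}{q^2}+C_{ab}\right),\tag{9}$$

where $C$ is bounded on the support of $N$, including as $q\to0$. By Eq. (3), a source $8\pi G\sum_a\dot\psi_a^2$ in Eq. (8) gives exactly the first term.

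### III.1 Large extra dimensions

Consider vacuum gravity in $4+d$ dimensions [14], compactified on $T^d/\mathbb Z_2$. Light is confined to a brane of negligible tension at the fixed point $\mathbf y=0$. One Kaluza–Klein level is populated, with internal momentum $\pm\mathbf m$ and $|\mathbf m|=m$.

A plane wave has a null wave vector $K=(k,\mathbf m)$ and a transverse traceless polarization $e$. The transformation of Sec. II.2 gives

$$\hat e=e-\frac{K\otimes w+w\otimes K}{K\cdot\ell},\qquad w=e_{\,\cdot\,\ell}-\frac{e_{\ell\ell}}{2K\cdot\ell}\,K .\tag{10}$$

Since $K^2=K\cdot w=0$, this preserves the trace and the norm. It is therefore an isometry from the physical polarizations onto the traceless symmetric matrices $\hat e_{IJ}$ on the $d+2$ transverse directions. Thus $r=(d+1)(d+4)/2$. We choose the polarization basis so that the matrices $\hat e^{\,a}_{IJ}$ are real, orthonormal and independent of $k$.

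The $2d$ components with one ordinary and one internal index are odd under $\mathbb Z_2$, and we assign them $\eta_a=-1$. The others are even and have $\eta_a=+1$. With $G$ the four-dimensional Newton constant,

$$\hat h_{IJ}=\sqrt{64\pi G}\,\sum_a\hat e^{\,a}_{IJ}\,\psi_a\times\begin{cases}\cos(\mathbf m\cdot\mathbf y),&\eta_a=+1,\\ \sin(\mathbf m\cdot\mathbf y),&\eta_a=-1.\end{cases}$$

The bulk Ricci tensor vanishes, so Eq. (8) becomes

$$-\Box_{4+d}V\cong\sigma=8\pi G\sum_a\dot\psi_a^2\,\big[1+\eta_a\cos(2\,\mathbf m\cdot\mathbf y)\big].$$

Evaluating the solution on the brane gives Eq. (9) with

$$C_{ab}=\frac{\eta_a\,\delta_{ab}}{q^2+4m^2}.\tag{11}$$

### III.2 Ghost-free bigravity

Hassan–Rosen theory [15] has two metrics $g$ and $f$, with Newton constants $G_g$ and $G_f$. Light couples to $g$, and we assume that $g=f=\eta$ is a solution. Define

$$c_g=\frac{G_g}{G_g+G_f},\qquad c_f=1-c_g,\qquad \frac1G=\frac1{G_g}+\frac1{G_f}.$$

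The massive mode is $h_g=c_gM$, $h_f=-c_fM$, with $M$ transverse and traceless. Its canonical amplitudes ($r=5$) enter $M$ with the factor $(32\pi G/c_gc_f)^{1/2}$.

The field equations make both Ricci tensors algebraic in $g$ and $f$. The trace of $g-f$ is of second order. Hence, up to second-order multiples of $\eta_{\mu\nu}$,

$$R_{\mu\nu}(g)=-c_gm^2\big[\tfrac12(g-f)+\beta_gM^2\big]_{\mu\nu},\qquad R_{\mu\nu}(f)=-c_fm^2\big[\tfrac12(f-g)+\beta_fM^2\big]_{\mu\nu}.$$

The constants $\beta_g$ and $\beta_f$ depend on the potential, but their sum does not. The potential is $\sqrt{-g}$ times a function of the eigenvalues of $g^{-1}f$. Its variations with respect to $g$ and $f$ therefore cancel up to a trace term:

$$G_g^{-1}\sqrt{-g}\,R^\mu{}_\nu(g)+G_f^{-1}\sqrt{-f}\,R^\mu{}_\nu(f)\propto\delta^\mu_\nu .$$

At second order this reads $(\beta_g-c_g/2)+(\beta_f-c_f/2)=0$, so $\beta_g+\beta_f=\frac12$.

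Let $w$ and $\sigma$ now be built from $M$. Applying both relations in Eq. (8) to $g$ gives

$$-\Box V_g\cong-c_gm^2\big[V_g-V_f+\beta_g(M^2)_{\ell\ell}-\tfrac12w\cdot w\big]+c_g^2\,\sigma .$$

The equation for $V_f$ follows by exchanging $g$ and $f$. With $V_0=c_fV_g+c_gV_f$, the system separates:

$$-\Box V_0\cong c_gc_f\Big[\sigma+m^2\big(w\cdot w-\tfrac12(M^2)_{\ell\ell}\big)\Big],\tag{12}$$

$$(m^2-\Box)(V_g-V_f)\cong Y\equiv(c_g-c_f)\big(\sigma+\tfrac12m^2\,w\cdot w\big)-m^2(c_g\beta_g-c_f\beta_f)(M^2)_{\ell\ell}.\tag{13}$$

For a polarization $e$ at $k$, put $s=e_{\ell\ell}/(k\cdot\ell)$ and $u_\mu=e_{\mu\ell}-sk_\mu$. Then $w=u+sk/2$, $u\cdot\ell=0$ and $u\cdot k=m^2s$. Let $s'$, $u'$ and $\hat e'$ be the complex conjugates of the same quantities at $k'$. Set $J=s'\,u\cdot q-s\,u'\cdot q$.

Using $k\cdot k'=-m^2-q^2/2$, the three quadratic forms take these values on a resonant pair:

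$$\begin{aligned}(M^2)_{\ell\ell}&\to u\cdot u'+m^2ss'-J-\tfrac12q^2ss',\\ w\cdot w&\to u\cdot u'+\tfrac34m^2ss'-\tfrac12J-\tfrac18q^2ss',\\ \sigma&\to\tfrac14\kappa^2\,\hat e_{AB}\hat e'_{AB}.\end{aligned}\tag{14}$$

The bracket in Eq. (12) becomes

$$\tfrac14\big(\kappa^2\hat e_{AB}\hat e'_{AB}+2m^2\,u\cdot u'+m^4ss'\big)+\tfrac18m^2q^2ss' .\tag{15}$$

To simplify this, regard $e$ as a five-dimensional polarization with $K=(k,m)$ and no components along the fifth axis. Equation (10) gives $\hat e_{A5}=mu_A/\kappa$ and $\hat e_{55}=-m^2s/\kappa$. The parenthesis in Eq. (15) is therefore $\kappa^2\hat e_{IJ}\hat e'_{IJ}$, which equals $\kappa^2\delta_{ab}$ in the basis of Sec. III.1.

Finally, $V_g=V_0+c_g(V_g-V_f)$. Restoring the normalization gives Eq. (9) with

$$C_{ab}=\frac{m^2s_as'_b}{2\kappa^2}+\frac{4\,Y_{ab}}{c_f\,\kappa^2\,(q^2+m^2)},\tag{16}$$

where $Y_{ab}$ is $Y$ evaluated with Eq. (14). This matrix is bounded, and the parameters of the potential do not affect the pole.

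### III.3 Graviscalars and gravivectors

For a canonical scalar or a Proca field, such as those of extended supergravity [16], we work in the Einstein frame. There $h=0$, so the only source in Eq. (8) is $8\pi G\,T_{\ell\ell}$.

For a scalar, $T_{\ell\ell}=\dot\psi^2$ at this order, whatever its potential.

For a vector, $T_{\ell\ell}=F_{\ell\mu}F_\ell{}^\mu+m^2A_\ell^2$. Given a unit polarization $e$, set $\hat e=e-k\,(e\cdot\ell)/(k\cdot\ell)$. Then

$$F_{\ell\mu}=-i\kappa\,\hat e_\mu,\qquad \hat e\cdot\ell=0,\qquad \hat e_A\hat e_A^*=1-\frac{m^2|e\cdot\ell|^2}{\kappa^2}.$$

Thus $e\mapsto(\hat e_1,\hat e_2,\,m\,e\cdot\ell/\kappa)$ is an isometry onto $\mathbb C^3$. In the basis that it maps to the unit vectors, $T_{\ell\ell}$ has the same beat kernel as $\sum_a\dot\psi_a^2$. In both cases

$$C_{ab}=0,\qquad r=1\ \text{(scalar)},\qquad r=3\ \text{(vector)}.\tag{17}$$

### III.4 rms shifts produced by the beats

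Wick's theorem gives, in the band,

$$\langle V(x)V(x')\rangle=\int\widetilde{dk}\,\widetilde{dk'}\,NN'\,{\rm tr}(\mathcal A\mathcal A^\dagger)\,e^{iq\cdot(x-x')},\tag{18}$$

where $N'=N(\mathbf k')$. By Plancherel's theorem, the line integrals in Eq. (7) supply an approximate identity as $L\to\infty$:

$$\frac1L\left|\int_0^L\chi(\lambda/L)\,e^{i(\kappa'-\kappa)\lambda}d\lambda\right|^2\longrightarrow2\pi\,\delta(\kappa-\kappa')\int_0^1\chi^2(x)\,dx .\tag{19}$$

The weight is $\chi=1$ for $z$ and $\chi(x)=x$ for $\theta$, so the last factor is $1$ or $1/3$.

Change variables using $\widetilde{dk}=d\kappa\,d^2k_\perp/(16\pi^3\kappa)$. After the other integrations, the function multiplying the left side of Eq. (19) is bounded and continuous in $\kappa-\kappa'$, so the limit applies. By the Cauchy–Schwarz inequality, the terms omitted in Eq. (7) change the variance by $O(\sqrt L)$.

Adding both signs of $\Omega$, we obtain at order $\epsilon^4$

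$$\langle\theta_A\theta_A\rangle=\int_{\Omega_0}^{\Omega_1}P_\theta\,\frac{d\Omega}\Omega+o(L),\qquad\langle z^2\rangle=\int_{\Omega_0}^{\Omega_1}P_z\,\frac{d\Omega}\Omega+o(L),$$

with

$$\boxed{\begin{pmatrix}P_\theta\\P_z\end{pmatrix}=\frac{4G^2L\,\Omega}{\pi^3}\int\kappa^2\,d\kappa\,d^2k_\perp\,d^2k'_\perp\;NN'\,F\begin{pmatrix}q^2/3\\\Omega^2\end{pmatrix}\delta(\omega'-\omega-\Omega)}\tag{20}$$

Here $F={\rm tr}\big[(q^{-2}+C)(q^{-2}+C)^\dagger\big]$, and both modes have the same $\kappa$. Isotropy has not been assumed.

Now let $N=N(\omega)$, and suppose first that $C=0$, so that $F=r/q^4$. From $\omega=(\kappa^2+m^2+k_\perp^2)/2\kappa$ we have

$$k_\perp dk_\perp=\kappa\,d\omega,\qquad k_\perp'^2-k_\perp^2=2\kappa\Omega .$$

The integrals over the angle $\varphi$ between $\mathbf k_\perp$ and $\mathbf k'_\perp$ are

$$\int_0^{2\pi}\frac{d\varphi}{q^2}=\frac{\pi}{\kappa\Omega},\qquad\int_0^{2\pi}\frac{d\varphi}{q^4}=\frac{\pi\,(k_\perp^2+k_\perp'^2)}{4\kappa^3\Omega^3}.$$

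The variable $\kappa$ runs over $[\omega-p,\omega+p]$, which lies inside the range allowed for the higher-frequency mode. With $k_\perp^2=p^2-(\kappa-\omega)^2$,

$$\int\kappa^3d\kappa=2\omega p(\omega^2+p^2),\qquad\int\kappa\,(k_\perp^2+k_\perp'^2)\,d\kappa=\tfrac43\,p\big[2\omega p^2+\Omega(3\omega^2+p^2)\big].$$

For spins 0 and 1, at every speed and throughout the band, we therefore find

$$P_\theta(\Omega)=\frac{16rG^2L}{3\pi}\int_m^\infty d\omega\,N(\omega)N(\omega+\Omega)\,\omega p\,(\omega^2+p^2),\tag{21}$$

$$P_z(\Omega)=\frac{8rG^2L}{3\pi}\int_m^\infty d\omega\,N(\omega)N(\omega+\Omega)\,p\big[2\omega p^2+\Omega(3\omega^2+p^2)\big].\tag{22}$$

For spin 2, boundedness of $C$ gives $F=r/q^4+O(1/q^2)$. The same angular integrals show that the correction is $O(\Omega)$ in $P_\theta$ and $O(\Omega^2)$ in $P_z$. Letting $\Omega\to0$ and using $\varrho=r\omega p^2N/2\pi^2$ proves Eq. (2) for all four types of mode.

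Equation (2) has three consequences.

- **Flicker noise.** Each low-frequency octave carries the same variance, however large $m$ is. The noise extends far below the frequencies at which there is any first-order signal.

- **A measure of the speed.** For a narrow spectrum, $P_z/P_\theta=v^2/(1+v^2)$, independently of amplitude and spin. For a general isotropic spectrum the ratio is a weighted mean of this function, and so is less than $1/2$.

- **A lower bound.** If the background has no wave numbers above $p_{\max}$, the Cauchy–Schwarz inequality gives $\rho^2\le\frac13p_{\max}^3\int\varrho^2p^{-2}dp$. Hence

$$P_\theta(0)\ge\frac{64\pi^3G^2\rho^2L}{r\,p_{\max}^3}.\tag{23}$$

As a check, for $v\ll1$ Eq. (2) reduces to $P_\theta=\frac{32\pi}3G^2L\,\mathcal P$, with $\mathcal P=rm^2\int N^2d^3k/(2\pi)^3$. This is the Newtonian lensing variance of a white-noise density field with power $\mathcal P$, as expected from the quasiparticle picture [6, 7].

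## IV. The scalar mode of $f(R)$ gravity

Let $f(0)=0$, $f'(0)=1$ and $f''(0)>0$. The metric $f'(R)\,g_{\mu\nu}$ obeys Einstein's equations with a canonical scalar [17],

$$\psi=\sqrt{\frac3{16\pi G}}\,\ln f'(R),\qquad m^2=\frac1{3f''(0)}.$$

It has the same null geodesics as $g$, and the conformal factor affects only the end-point terms. Equations (21) and (22) therefore hold with $r=1$ for every such $f$.

Define the amplitude by $\epsilon^2=\langle(\delta f')^2\rangle$. Take a narrow spectrum of width $\Delta p=\rho^2/\int\varrho^2dp$. Then $G\rho=3\omega^2\epsilon^2/16\pi$, and the rms deflection per logarithmic interval at low frequency is

$$\theta_{\rm rms}=\frac{\sqrt{3\pi(1+v^2)}}{2v^2}\,\sqrt{\frac p{\Delta p}}\;\epsilon^2\sqrt{pL}.\tag{24}$$

This is the law that replaces Eq. (1).

Reference [1] left open whether a more efficient production mechanism could make the cumulative effect observable. We can bound it without knowing the mechanism. Let $\langle\cdot\rangle_L$ denote the part of the variance proportional to $L$, and put $d\rho=r\omega^2pN\,d\omega/2\pi^2$. Equations (21) and (22) give

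$$\begin{aligned}\langle\theta^2\rangle_L&=\frac{64\pi^3G^2L}{3r}\iint d\rho\,d\rho'\;\frac{\omega^2+p^2}{\Omega\,\omega\,\omega'^2p'},\\ \langle z^2\rangle_L&=\frac{32\pi^3G^2L}{3r}\iint d\rho\,d\rho'\;\frac{2\omega p^2+\Omega(3\omega^2+p^2)}{\Omega\,\omega^2\omega'^2p'} .\end{aligned}\tag{25}$$

The integrals run over $\Omega=\omega'-\omega\in[\Omega_0,\Omega_1]$. This region has measure at most $\rho^2/2$.

Assume $\Omega_0\le m/2$. For the first kernel,

$$\frac{\omega^2+p^2}{\omega\,\omega'^2}\le\frac{(1+v^2)\sqrt{1-v^2}}m,\qquad p'^2\ge p^2+2m\Omega_0\ge\frac{2m\Omega_0}{1-v^2}.$$

It is therefore at most $(1-v^4)/[\sqrt2\,(m\Omega_0)^{3/2}]$.

For the second kernel, the numerator is at most $2\omega(p^2+2\omega\Omega)\le2\omega p'^2$. Since $\omega'^2\ge2mp'$, this kernel is at most $1/(m^2\Omega_0)$.

Thus, for **every** isotropic spectrum of scalar or vector modes,

$$\boxed{\;\langle\theta^2\rangle_L\le\frac{16\sqrt2\,\pi^3}{3r}\,\frac{G^2\rho^2L}{(m\Omega_0)^{3/2}},\qquad\langle z^2\rangle_L\le\frac{16\pi^3}{3r}\,\frac{G^2\rho^2L}{m^2\Omega_0}\;}\tag{26}$$

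By Eq. (11), four times these bounds hold for a Kaluza–Klein level.

The scalings cannot be improved. Let $\Omega_0\ll m$, and take two narrow lines, each with energy density $\rho/2$, separated by just over $\Omega_0$. If the lower line has $p\to0$, Eq. (25) approaches half of the first bound. If it has $v^2=1/3$, Eq. (25) approaches $2/(3\sqrt3)$ of the second.

For an estimate, take ten years of observation, so that $\Omega_0=2\times10^{-8}\,{\rm s}^{-1}$. Fill the whole path with the local dark matter density, $0.4\ {\rm GeV/cm^3}$, for which $G\rho=4.8\times10^{-32}\,{\rm s}^{-2}$.

- For $m/2\pi=10^{-3}$ Hz and $L=500$ kpc, the frequency and distance used in [1], the cumulative rms deflection is at most about $1.4\times10^{-16}$ rad. The estimate in [1] was $10^{-10}$ rad.
- For the lightest mass covered by the bound, $m=2\Omega_0\simeq3\times10^{-23}$ eV, and $L=10$ kpc, it is at most about $1.6\times10^{-13}$ rad, or $0.03$ microarcseconds.

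## V. Outlook

Massive gravitational modes do make light perform a random walk, as conjectured in [1], but the mechanism and the size are different. A single mode never stays in phase with the ray, whereas a pair of modes can. The resulting shifts are quadratic in the amplitude. For an isotropic background, their low-frequency spectra depend only on the energy distribution, the speed and the number of polarizations. For scalar and vector modes, Eq. (26) keeps the cumulative position shift of Galactic sources well below a microarcsecond at realistic densities.

The calculation is perturbative. We have found the leading coefficient in $\epsilon$ and then its behaviour at large $L$, in geometric optics on a flat background. Applying it requires weak lensing and a distance well below the curvature radius $(G\rho)^{-1/2}$. Equation (26) bounds only the cumulative part of the signal, not the end-point terms.

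Two cases are not covered. Equation (2) has a finite limit as $v\to1$, which suggests a second-order $L$-effect in GR itself. We have not proved this, because Eq. (5) gives no positive lower bound when $m=0$ and collinear pairs need separate treatment. Theories with higher curvature invariants also remain to be worked out, and for them Eq. (8) reduces the problem to one component of the field equations.

## References

1. S. Bellucci, S. Capozziello, M. De Laurentis and V. Faraoni, arXiv:0812.1348.
2. D. M. Zipoy, Phys. Rev. **142**, 825 (1966); E. V. Linder, Phys. Rev. D **34**, 1759 (1986).
3. N. Kaiser and A. Jaffe, arXiv:astro-ph/9609043; L. G. Book and É. É. Flanagan, arXiv:1009.4192.
4. D. P. Mihaylov, C. J. Moore, J. R. Gair, A. Lasenby and G. Gilmore, arXiv:1911.10356; W. Qin, K. K. Boddy and M. Kamionkowski, arXiv:2007.11009.
5. N. Afshordi, L. Freidel, G. von Gersdorff and R. Oberfrank, arXiv:2612.37854.
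6. L. Hui, J. P. Ostriker, S. Tremaine and E. Witten, Phys. Rev. D **95**, 043541 (2017); B. Bar-Or, J.-B. Fouvry and S. Tremaine, Astrophys. J. **871**, 28 (2019).
7. S. Mishra-Sharma, K. Van Tilburg and N. Weiner, arXiv:2003.02264.
8. A. Eberhardt, Q. Liang and E. G. M. Ferreira, arXiv:2411.18051.
9. H. Kim and A. Mitridate, arXiv:2312.12225; H. Kim, arXiv:2406.03539.
10. J. A. Dror and Q. Wei, arXiv:2505.22719.
11. J. Borgman and L. H. Ford, arXiv:gr-qc/0307043.
12. T. Dray and G. 't Hooft, Nucl. Phys. B **253**, 173 (1985); J. Bonifacio, K. Hinterbichler, A. Joyce and R. A. Rosen, arXiv:1712.10020.
13. A. I. Harte, arXiv:1502.03658.
14. N. Arkani-Hamed, S. Dimopoulos and G. Dvali, Phys. Lett. B **429**, 263 (1998).
15. S. F. Hassan and R. A. Rosen, JHEP **02** (2012) 126; S. F. Hassan, A. Schmidt-May and M. von Strauss, JHEP **05** (2013) 086.
16. J. Scherk, Phys. Lett. B **88**, 265 (1979).
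17. T. P. Sotiriou and V. Faraoni, Rev. Mod. Phys. **82**, 451 (2010).
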